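\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Quadrisecants and higher secants of knots in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nontrivially knotted tame $n$-sphere in $\R^{n+2}$ has four
collinear points, extending to all dimensions the theorem of Pannwitz,
Morton--Mond and Kuperberg on classical knots. The same holds for every closed
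connected orientable submanifold of codimension two whose group is not cyclic.
A count of parameters allows as many as $2n+2$ collinear points. We show that
this many are forced on a knot whose Seifert hypersurface is nonzero in the
homology of the knot group, so that for example every $2$-twist-spun trefoil in
$\R^4$ has six collinear points. On the other hand we place spun torus knots on
a compact quartic, which shows that four is the best general bound in every
dimension. The proofs filter a space of paths by the number of passages through
the knot, and the lower bounds require no general position.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the oldest results relating the topology of a knot to its geometry is that a
knotted curve in space meets some line four times. We determine what becomes of
this theorem in higher dimensions, stating our results first and then placing them
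in the literature.

\subsection{Definitions and results}

\begin{definition}
Let $n \geq 1$. A tame submanifold is a subset $K \subset \R^{n+2}$ which some
homeomorphism of $\R^{n+2}$ carries onto a closed, connected, orientable smooth
submanifold of dimension $n$. It is an $n$-knot if it is homeomorphic to $S^n$.
We let $S = \R^{n+2} \cup \infty$ and $X = S - K$, and we call
$\pi = \pi_1(X)$ the group of $K$.
\end{definition}

An $n$-knot is trivial if a homeomorphism of $S$ carries it to a round sphere. The
unknotting theorem says that this happens if and only if $X$ is homotopy
equivalent to a circle. It is due to Papakyriakopoulos for $n=1$ \cite{Papa57},
to Freedman for $n=2$ \cite[Theorem 11.7A]{FrQu90}, and to Stallings for
$n \geq 3$ \cite{Stal63}.

\begin{definition}
A $k$-secant of $K$ is a line which meets $K$ in at least $k$ distinct points, and a
quadrisecant is a $4$-secant. The secant number of $K$ is the largest $k$ such that
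$h(K)$ has a $k$-secant for every homeomorphism $h$ of $\R^{n+2}$.
\end{definition}

\begin{theorem}\label{T:quad}
Every nontrivial $n$-knot has a quadrisecant. So does every tame submanifold whose
group is not infinite cyclic.
\end{theorem}

There is room for much more than this. Let $C_k(M)$ denote the configuration space
of $k$ distinct points in $M$. The collinear configurations form a submanifold of
$C_k(\R^{n+2})$ of codimension $(k-2)(n+1)$, which exceeds the dimension $kn$ of
$C_k(K)$ exactly when $k > 2n+2$. By multijet transversality
\cite[Theorem II.4.13]{GoGu73}, after a small isotopy of a smooth $K$ we may
assume that $C_{2n+3}(K)$ misses them. We obtain the following.

\begin{proposition}\label{P:generic}
The secant number of a tame submanifold is at most $2n+2$.
\end{proposition}

Thus there are two candidates, $4$ and $2n+2$, for the number in a higher-dimensional
quadrisecant theorem, and they agree only in the classical case. For $n \geq 2$, a
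Seifert hypersurface $V$ of an $n$-knot has simply connected boundary. Capping off
that boundary gives a closed manifold $\widehat{V}$ with the same fundamental
group, and so a map from $\widehat{V}$ to $K(\pi,1)$.

\begin{definition}
An $n$-knot with $n \geq 2$ is homologically essential if the image of
$[\widehat{V}]$ in $H_{n+1}(\pi; \F)$ is nonzero for some field $\F$.
\end{definition}

We will see in Section~\ref{S:max} that this class does not depend on $V$.

\begin{theorem}\label{T:max}
Every homologically essential $n$-knot has a $(2n+2)$-secant.
\end{theorem}

\begin{theorem}\label{T:sharp}
\begin{enumerate}
\item For every even $n$ there is an $n$-knot with secant number $2n+2$.
The $2$-twist-spun trefoil has secant number six. \label{sharp1}
\item For every $n \geq 2$ there are smooth nontrivial $n$-knots with no five
collinear points. Their secant number is four. \label{sharp2}
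\end{enumerate}
\end{theorem}

\subsection{Review of earlier work}

Pannwitz proved in 1933 that a nontrivial polygonal knot in general position has a
quadrisecant \cite{Pann33}, and Morton and Mond did the same for generic smooth
knots \cite{MoMo82}. Kuperberg extended the theorem to all tame knots and links,
and deduced that an algebraic surface bounding a knotted solid torus has degree at
least eight \cite{Kupe94}. Denne showed that the quadrisecant may be taken to be
alternating \cite{Denn05}. Budney, Conant, Scannell and Sinha counted
quadrisecants in compactified configuration spaces and recovered the knot
invariant of type two \cite{BCSS05}. Recently Nikonov has assembled the secants of
a classical link into classes in a relative of quandle homology \cite{Niko26}.
Applications to total curvature and ropelength are surveyed in \cite{Denn16}.

All of this work concerns curves in $\R^3$. The existence proofs of
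\cite{Pann33, MoMo82, Kupe94, Denn05} study curves of trisecants in the surface of
pairs of points on the knot, and end with Dehn's lemma or the loop theorem. For
$n \geq 2$ we know of no earlier result beyond the trisecant which one gets by coning
the knot from one of its points.

We keep from Pannwitz the idea that an unobstructed family of segments spans the
knot. Our filtration of paths is a point-set version of the zigzag construction of
path spaces of pushouts, for which see W\"arn \cite{Warn24}, and in the aspherical
case it plays the part of the skeletal filtration of the rack space of Fenn, Rourke
and Sanderson \cite{FRS07}. Section~\ref{S:quad} contains a homological variant of
Swarup's criterion \cite{Swar75}, which recognizes the unknot by the vanishing of a
parallel copy in the homotopy of the complement. Our argument there follows the
treatment of summands of augmentation ideals in \cite{DiDu89}. Ruberman used capped
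Seifert hypersurfaces to define invariants of $2$-knots \cite{Rube90}, and the
principle that group homology forces points of high multiplicity appears in work of
Gromov \cite{Grom09} and of Alpert and Katz \cite{AlKa16}.

The contributions of this paper are the following:

\begin{itemize}
\item A homological criterion for the existence of secants of any order, which
applies directly to tame submanifolds.
\item The quadrisecant theorem for all nontrivial knots in all dimensions,
including those with cyclic group. For $n=1$ this is a new proof of Kuperberg's
theorem for knots. We do not treat links.
\item A class of knots for which the parameter count $2n+2$ is forced, and examples
showing that it is not forced in general.
\item Lower bounds for the degrees of real polynomials defining knots and their
tubes in every dimension.
\end{itemize}

\subsection{Conventions, and a lemma on cup products}

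Homology and cohomology are singular, with coefficients in a field $\F$ unless others
are shown. Local systems consist of $\F$-vector spaces, and tensor products are over
$\F$.

\begin{notation}
If $h$ is a homeomorphism with $h(K)$ smooth, we call the preimage of a closed tubular
neighborhood of $h(K)$ a tube around $K$. Fix any tube. The normal bundle is trivial, so
the tube is a product $K \times D^2$. We write $U \cong K \times \R^2$ for its
interior, $W$ for $U - K$, and $E$ for the compact manifold $S - U$. The pairs $(X,W)$
and $(E, \partial E)$ are homotopy equivalent.

Let $\theta \in H^1(X)$ be the linking class and $\kappa \in H^n(K)$ a generator, and
use the same names for their pull-backs. After changing the trivialization by a map
$K \to S^1$, we may assume that the angular coordinate $W \to S^1$ represents the
integral linking class. It then extends over $X$ up to homotopy. Let $\mu \in \pi$
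be the meridian. It has infinite order, and by van Kampen's theorem it normally
generates $\pi$.
\end{notation}

We will twice use the basic observation of Lusternik--Schnirelmann theory.

\begin{lemma}\label{L:cup}
Let $Z$ be the union of open sets $Z_1$ and $Z_2$. If $a_i \in H^*(Z)$ restricts to
zero on $Z_i$ for $i = 1,2$, then $a_1 \cup a_2 = 0$.
\end{lemma}

\begin{proof}
Each $a_i$ lifts to $H^*(Z, Z_i)$, so the product lifts to $H^*(Z,Z) = 0$.
\end{proof}

\section{A filtration of the space of paths}\label{S:paths}

We will need the constructions of this section both for the sphere and for a space
built from the knot group, so we work more generally. Here $S$ is any space, $U$ is an
open subset identified with $K \times \R^2$ in such a way that $K = K \times 0$ is
closed in $S$, and $\infty$ is a point outside of $U$. As before $X = S - K$ and
$W = U - K$. By a path we mean a map $\gamma \colon [0,1] \to S$ with
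$\gamma(1) = \infty$. The space of paths has the compact-open topology, and
$e(\gamma) = \gamma(0)$.

\begin{definition}
A passage of $\gamma$ is a component of $\gamma^{-1}(U)$ which meets $\gamma^{-1}(K)$.
\begin{enumerate}
\item Let $X_m$ be the space of paths which start in $X$ and have at most $m$ passages.
\item Let $U_m$ be the space of paths which start in $U$ and have at most $m$ passages
not containing $0$.
\item Let $W_m = X_m \cap U_m$, the space of paths in $X_m$ which start in $W$.
\item Let $I_m = X_{m+1} \cap U_m$, the space of paths in $U_m$ which start in $W$.
\end{enumerate}
\end{definition}

A path has finitely many passages, since $\gamma^{-1}(K)$ is compact. Note that
$X_m \cap I_m = W_m$. Note also that $X_0$ is the space of paths in $X$, so that
$W_0$ is the homotopy fiber of the inclusion of $W$ in $X$.

\begin{lemma}\label{L:open}
The spaces $X_m$ and $U_m$ are open in the space of paths, and the maps
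$e \colon X_m \to X$ and $e \colon U_m \to U$ are Hurewicz fibrations.
\end{lemma}

\begin{proof}
Given $\gamma$, choose a compact interval in each passage so that the interiors of
these intervals in $[0,1]$ cover $\gamma^{-1}(K)$. If a passage contains $0$, let its
interval contain $0$. A nearby path sends these intervals into $U$ and the
complement of their interiors into $X$. Each of its passages thus contains one of the
intervals, which proves openness.

The usual lifting function for $e$ places a path in front of $\gamma$. If the added
path lies in $X$, then the number of passages is unchanged. If it lies in $U$, then
the number of passages not containing $0$ is unchanged.
\end{proof}

The relations among these spaces all come from shortening a path. We define the tail
$\gamma_s$ by $\gamma_s(t) = \gamma(s + (1-s)t)$.

\begin{lemma}\label{L:tails}
\begin{enumerate}
\item The spaces $X_0$ and $X_m \cup U_m$ are contractible. \label{t1}
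\item The inclusions $W_0 \to U_0$ and $X_m \cup I_m \to X_{m+1}$ are weak homotopy
equivalences. \label{t2}
\item The map $I_m \to S^1 \times U_m$, given by the angle of the starting point and
the inclusion, is a homotopy equivalence. \label{t3}
\end{enumerate}
\end{lemma}

\begin{proof}
A path $\gamma$ in $X_m \cup U_m$ has at most $m$ passages not containing $0$, and the
same is then true of $\gamma_s$. So $\gamma_s$ lies in $U_m$ if $\gamma(s) \in U$, and
in $X_m$ otherwise. Letting $s$ run from $0$ to $1$ contracts $X_m \cup U_m$, and
likewise $X_0$, to the constant path.

For (\ref{t2}), let $Y' \subset Y$ be either inclusion. Call $s$ admissible for
$\gamma \in Y$ if $\gamma_s \in Y'$ and $\gamma([0,s])$ lies in $U$, in the first case,
or in $X$, in the second. Then $\gamma_t \in Y$ for all $t \leq s$. The admissible pairs
$(\gamma, s)$ form an open subset of $Y \times [0,1]$, and $0$ is admissible for
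every $\gamma \in Y'$.

We claim that the admissible values for a given $\gamma$ form a nonempty interval. In
the first case they are the points of the component of $0$ in $\gamma^{-1}(U)$ which
come after all of $\gamma^{-1}(K)$. In the second case, if $\gamma$ has at most $m$
passages they are the points of $[0,1]$ which come before all of $\gamma^{-1}(K)$. If
$\gamma$ has $m+1$ passages they are the points of the first passage with this
property. This proves the claim. Given a map $(D^k, \partial D^k) \to (Y, Y')$, a
partition of unity now provides a continuous choice of admissible values which is zero
on $\partial D^k$. Passing to tails deforms the map into $Y'$ relative to the boundary.

Finally, the normal coordinate of the starting point is a fibration $U_m \to \R^2$ by
Lemma~\ref{L:open}. It is fiber homotopically trivial, and $I_m$ is its restriction to
$\R^2 - 0$, which gives (\ref{t3}).
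\end{proof}

We draw two consequences, one for each of Theorems~\ref{T:quad} and~\ref{T:max}.

\begin{proposition}\label{P:cat}
Suppose that the angular coordinate $W \to S^1$ extends over $X$ up to homotopy. Then
for any map $f$ from a finite complex $Z$ to $X_1$, there are two open sets covering
$Z$ on each of which $f$ is null-homotopic.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:tails}, $X_1$ is weakly equivalent to the union of the open sets $X_0$
and $I_0$. Since $X_0$ is contractible, this union is weakly equivalent to the mapping
cone of $W_0 \to I_0 \simeq S^1 \times U_0$. The first component of this map is
null-homotopic, because it extends over $X_0$ up to homotopy, and the second is a weak
equivalence. So if $\Phi$ is a CW approximation to $U_0$, then $X_1$ is weakly
equivalent to $(S^1 \times \Phi)/(1 \times \Phi)$. This complex is homotopy equivalent
to the suspension of the disjoint union of $\Phi$ and a point. The map $f$ factors
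through that suspension up to homotopy, and we take the preimages of its two open cones.
\end{proof}

\begin{proposition}\label{P:dim}
Suppose that $S$ is obtained from a connected aspherical CW complex $B$ by attaching a
$2$-cell along a loop $\mu$ of infinite order in $\pi = \pi_1(B)$, that $U$ is the open
cell, and that $K$ is its center. Then $H_j(U_m) = 0$ for $j > m$.
\end{proposition}

\begin{proof}
We prove by induction the further statement that $H_j(X_m; e^*M) = 0$ for all $j > m$
and all local systems $M$ on $X$. This holds for the contractible space $X_0$. Assume
that it holds for $X_m$.

Since $X \simeq B$ is aspherical and $W$ is homotopy equivalent to a circle, the
inclusion $W \to X$ is equivalent to the covering with group $\langle \mu \rangle$. As
$X_m \to X$ is a fibration, $W_m$ is weakly equivalent over $X_m$ to the induced
covering of $X_m$. Therefore
$$H_j(W_m; e^*M) \cong H_j\bigl(X_m; e^*(M \otimes \F[\pi/\langle \mu \rangle])\bigr) = 0
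\quad \text{for } j > m.$$
The Mayer--Vietoris sequence of the contractible space $X_m \cup U_m$ shows that
$H_j(W_m) \to H_j(U_m)$ is onto for $j \geq 1$. Hence $H_j(U_m) = 0$ for $j > m$.

On $I_m \simeq S^1 \times U_m$ the system $e^*M$ is pulled back from the circle, so
$H_j(I_m; e^*M) = 0$ for $j > m+1$ by the K\"unneth theorem. By Lemma~\ref{L:tails}
there is an exact sequence, with coefficients in $e^*M$,
$$H_j(X_m) \oplus H_j(I_m) \to H_j(X_{m+1}) \to H_{j-1}(W_m).$$
Its outer terms vanish for $j > m+1$, which completes the induction.
\end{proof}

\section{Sweeps and secant lines}\label{S:sweep}

In this section we pass from paths to lines. A cycle of paths sweeps out a relative
cycle of one higher dimension in $S$, and we show that if paths with few passages cannot
sweep out anything, then some line must have many passages.

\subsection{The sweep of a cycle of paths}

\begin{definition}
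For $j \geq 1$, let $\sigma$ be the composite
$$H_j(U_m) \cong H_{j+1}(X_m \cup U_m, U_m) \xrightarrow{\;e_*\;} H_{j+1}(S, U),$$
where the isomorphism comes from Lemma~\ref{L:tails}.
\end{definition}

These maps are compatible with increasing $m$. They are natural for maps
$g \colon S \to S'$ which preserve $\infty$ and satisfy $g^{-1}(U') = U$ and
$g^{-1}(K') = K$, since such a map preserves passages. The composite of $\sigma$ with the
boundary map is $e_* \colon H_j(U_m) \to H_j(U)$. By excision we may also identify
$\sigma$ with
\begin{equation}\label{E:excise}
e_* \colon H_{j+1}(X_m, W_m) \to H_{j+1}(X, W).
\end{equation}

From now on $K$ is a tame submanifold of $\R^{n+2}$. The groups
$H_{n+1}(S,U) \cong H_n(U)$ and $H_{n+2}(S,U) \cong H_{n+2}(S)$ are then one-dimensional.

\begin{example}
Let $K$ be a round $n$-sphere, with a round tube. The rays which leave $K$ directly away
from its center form an $n$-cycle in $U_0$. They sweep out a disk bounded by $K$, so
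$\sigma$ is already nonzero on $H_n(U_0)$. We will see in Section~\ref{S:quad} that only
for a trivial knot can this be so over every field.
\end{example}

\subsection{A criterion for the existence of secants}

\begin{theorem}\label{T:criterion}
Suppose that, over some field, $\sigma$ vanishes on $H_n(U_k)$ and on $H_{n+1}(U_l)$. Then
there is a line $L$ such that at least $k+l+3$ components of $L \cap U$ meet $K$. In
particular $K$ has a $(k+l+3)$-secant.
\end{theorem}

\begin{proof}
For $(a,u) \in K \times S^{n+1}$, let $\rho(a,u)$ be the ray
$t \mapsto a + \frac{t}{1-t}\,u$. The map $\rho$ is continuous, and by compactness and
Lemma~\ref{L:open} its image lies in some $U_m$, where we may take $m \geq k, l$.

We claim that $\sigma \rho_*$ is injective on $H_n(K \times S^{n+1})$ and on
$H_{n+1}(K \times S^{n+1})$. The first group is generated by $[K \times u]$, and the
boundary of $\sigma \rho_* [K \times u]$ is the generator $[K]$ of $H_n(U)$. The second is
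generated by $[a \times S^{n+1}]$. The tails of the rays from $a$ form a disk in
$X_m \cup U_m$ bounded by $\rho(a \times S^{n+1})$. The map $e$ collapses the boundary of
this disk to $a$ and sends its interior homeomorphically onto $S - a$. So
$\sigma \rho_* [a \times S^{n+1}]$ generates $H_{n+2}(S,U)$, which proves the claim.

Let $Z_1 = \rho^{-1}(U_k)$. By the claim and our hypothesis, the map
$H_n(Z_1) \to H_n(K \times S^{n+1})$ is zero, so $\kappa$ restricts to zero on $Z_1$. In
the same way, a generator $\omega$ of $H^{n+1}(S^{n+1})$ pulls back to zero on
$\rho^{-1}(U_l)$. The antipodal map preserves $\omega$ up to sign, so $\omega$ also
vanishes on
$$Z_2 = \{ (a,u) : \rho(a,-u) \in U_l \}.$$
Both $Z_1$ and $Z_2$ are open, and $\kappa \cup \omega \neq 0$. By Lemma~\ref{L:cup} there
is a point $(a,u)$ which lies in neither.

Let $L$ be the line through $a$ with direction $u$. Besides the component of $a$, there are
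at least $k+1$ components of $L \cap U$ meeting $K$ on one side of $a$, and at least $l+1$
on the other.
\end{proof}

\section{Quadrisecants}\label{S:quad}

To prove Theorem~\ref{T:quad} we apply Theorem~\ref{T:criterion} with $k = 0$ and $l = 1$.
We first show that in this case the first hypothesis implies the second, and then we
analyze the submanifolds for which the first hypothesis fails.

\subsection{Compressible submanifolds}

\begin{definition}
We say that $K$ is $\F$-compressible if the composite $W_0 \to W \to K$ is nonzero on
$H_n(-;\F)$.
\end{definition}

In other words, some $n$-cycle running alongside $K$, with nonzero degree over $K$, is
carried by a map which is null-homotopic in $X$.

\begin{proposition}\label{P:incomp}
If $K$ is not $\F$-compressible, then $\sigma$ vanishes on $H_n(U_0)$ and on $H_{n+1}(U_1)$.
\end{proposition}

\begin{proof}
Since $W_0 \to U_0$ is a weak equivalence, $e_* \colon H_n(U_0) \to H_n(U)$ is zero. This map
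is $\sigma$ followed by an isomorphism, which gives the first statement.

For the second we use the description (\ref{E:excise}). Because $X$ is a connected
noncompact manifold, $H_{n+2}(X,W)$ injects into $H_{n+1}(W)$. So it suffices to show that
$e_* \colon H_{n+1}(W_1) \to H_{n+1}(W)$ is zero. As $\theta \cup \kappa$ generates
$H^{n+1}(W)$, we must show that this class pulls back to zero under $ef$, for any map $f$
from a finite complex $Z$ to $W_1$.

By Proposition~\ref{P:cat}, $Z$ is the union of two open sets on each of which $ef$ is
null-homotopic as a map to $X$. On each of them a homotopy to the constant map at $\infty$
is a lift of $ef$ to $W_0$. But $\kappa$ vanishes on $W_0$ by hypothesis, and $\theta$
vanishes on $W_0$ because it extends over $X_0$. Lemma~\ref{L:cup} finishes the proof.
\end{proof}

\subsection{The derivation of a compressible submanifold}

Let $H \subset \pi$ be the image of $\pi_1(\partial E) = \pi_1(K) \times \Z$, and let $A$ be
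the image of the first factor. By our choice of trivialization $A$ consists of loops with
linking number zero, so $H = A \times \langle \mu \rangle$. Recall that
$H^1(E; \F\pi) = H^1(\pi; \F\pi)$ is the group of derivations, that is of maps
$d \colon \pi \to \F\pi$ with $d(gh) = d(g) + g\,d(h)$, modulo the inner derivations
$g \mapsto (g-1)x$. Let $\varepsilon \colon \F\pi \to \F$ be the augmentation.

\begin{lemma}\label{L:der}
If $K$ is $\F$-compressible, there is a derivation $d \colon \pi \to \F\pi$ with the
following properties.
\begin{enumerate}
\item $d(H) \subset \F H$, and $\varepsilon d(\mu) \neq 0$. \label{d1}
\item $b \cup [d] = 0$ in $H^{j+1}(E; M \otimes \F\pi)$, for every local system $M$ and every
$b \in H^j(E; M)$ with $j \geq 1$. \label{d2}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z \in H_n(W_0)$ which is supported in one path component and has nonzero image in
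$H_n(K)$. Since $X_0$ is contractible, $z$ is the boundary of some $y \in H_{n+1}(X_0, W_0)$,
and $e$ lifts to a map from $X_0$ to the universal cover of $X$. Under this lift $y$ gives a
class
$$\wt{y} \in H_{n+1}(\wt{E}, \partial \wt{E}) = H_{n+1}(E, \partial E; \F\pi).$$
Its boundary is supported in one component of $\partial \wt{E}$, and we choose the lift so
that this is the component of the base point. Thus $\partial \wt{y}$ lies in the summand
$H_n(\partial E; \F H)$ of $H_n(\partial E; \F\pi)$.

Let $d$ represent the Poincar\'e--Lefschetz dual of $\wt{y}$. The restriction of $[d]$ to
$\partial E$ is dual to $\partial \wt{y}$, so it lies in $H^1(\partial E; \F H)$. After
subtracting an inner derivation we have $d(H) \subset \F H$. On $\partial E = K \times S^1$ the
class $[\varepsilon d]$ is dual to $e_* z$. So $\varepsilon d(\mu)$ is, up to sign, the degree
of $z$ over $K$, which is not zero.

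The dual of $b \cup [d]$ is $b \cap \wt{y}$. By naturality this is the image of
$e^*b \cap y$, and $e^*b = 0$ because $X_0$ is contractible.
\end{proof}

\subsection{The group of a compressible submanifold}

We use the following case of the almost stability theorem of Dicks and Dunwoody
\cite[Theorem III.8.5]{DiDu89}. A group $G$ acts on functions $v \colon G \to \Q$ by
$(gv)(x) = v(g^{-1}x)$, and we identify $\Q G$ with the functions of finite support.

\begin{theorem}[Dicks--Dunwoody]\label{T:DD}
If $gv - v \in \Q G$ for all $g \in G$, then the $G$-set $v + \Q G$ is the vertex set of a
$G$-tree with finite edge stabilizers.
\end{theorem}

\begin{proposition}\label{P:group}
If $K$ is $\Q$-compressible, then $\pi = \langle \mu \rangle$.
\end{proposition}

\begin{proof}
Take $d$ from Lemma~\ref{L:der}. Since $\Q H$ is the ring of Laurent polynomials in $\mu$ over
$\Q A$, we may write $d(\mu) = c + (\mu - 1)x$ with $c \in \Q A$ and $x \in \Q H$. Subtracting
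the inner derivation of $x$, we assume that $d(\mu) = c$, and still $\varepsilon(c) \neq 0$. For
$a \in A$ the equality $d(a\mu) = d(\mu a)$ reads
$$(a - 1)c = (\mu - 1)\,d(a).$$
Setting $\mu = 1$ gives $(a-1)c = 0$. Then $d(a) = 0$, as $\mu - 1$ is not a zero divisor.

Now consider the derivation
$$d'(g) = (g-1)c - d(g)(\mu - 1).$$
It vanishes on $A$ and on $\mu$, and so on $H$. The image of $d'(g)$ in $\Q[\pi/H]$ is
$\varepsilon(c)(gH - H)$. Hence $d'(g) = 0$ if and only if $g \in H$.

Let $v(x)$ be the coefficient of the identity in $d'(x^{-1})$. From
$d'(x^{-1}g) = d'(x^{-1}) + x^{-1}d'(g)$ we find that $gv - v = d'(g)$. By
Theorem~\ref{T:DD}, $\pi$ acts on a tree with finite edge stabilizers, in which the vertex $v$
has stabilizer $H$. So $\pi$ is the fundamental group of a graph of groups with finite edge
groups and with $H$ as a vertex group.

Every finite subgroup of $H$ lies in $A$, and so injects into $H/\langle \mu \rangle = A$. We
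may therefore replace the vertex group $H$ by this quotient to get another graph of groups. Its
fundamental group is the quotient of $\pi$ by the normal closure of $\mu$, which is trivial. It
follows that the graph is a tree, and that $A$ and all of the other vertex groups are trivial.
Thus $\pi = H = \langle \mu \rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:quad}}

It remains to treat the case of a cyclic group, for which we use the second property in
Lemma~\ref{L:der}. Let $\Lambda = \F[\mu, \mu^{-1}]$.

\begin{proposition}\label{P:alex}
If $\pi = \langle \mu \rangle$ and $K$ is $\F$-compressible, then $H_j(\wt{E})$ is a
torsion-free $\Lambda$-module for every $j \geq 1$.
\end{proposition}

\begin{proof}
The group $H^1(\pi; \Lambda) = \Lambda/(\mu - 1)$ is one-dimensional, and $[d] \neq 0$ since
$\varepsilon d(\mu) \neq 0$. So $[d]$ is a nonzero multiple of the class of the extension
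$$0 \to \Lambda \xrightarrow{\mu - 1} \Lambda \to \F \to 0.$$
Let $M = H_j(\wt{E})$. By the universal coefficient theorem over the principal ideal domain
$\Lambda$, there is a class $b \in H^j(E; M)$ which induces the identity map of $M$. The
connecting homomorphism for
$$0 \to M \otimes \Lambda \to M \otimes \Lambda \to M \to 0$$
sends $b$ to a multiple of $b \cup [d]$, which is zero. So $b$ lifts to
$H^j(E; M \otimes \Lambda)$, and a lift induces a $\Lambda$-linear injection of $M$ into
$M \otimes \Lambda$. With the diagonal action the latter module is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quad}]
By Proposition~\ref{P:incomp} and Theorem~\ref{T:criterion}, it is enough to find one field over
which $K$ is not compressible. If $\pi$ is not infinite cyclic, then $\Q$ is such a field by
Proposition~\ref{P:group}.

Suppose that $K$ is an $n$-knot which is compressible over every field, so that
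$\pi = \langle \mu \rangle$. Since $E$ has the homology of a circle, the Wang sequence shows that
$\mu - 1$ acts surjectively on $H_j(\wt{E})$ for $j \geq 1$. These $\Lambda$-modules are finitely
generated, so they are torsion modules, and by Proposition~\ref{P:alex} they vanish. As this holds
over $\Q$ and over every $\F_p$, the simply connected space $\wt{E}$ is contractible. Then
$X \simeq S^1$, and $K$ is trivial by the unknotting theorem.
\end{proof}

\begin{remark}
Conway and Powell proved that a closed orientable locally flat surface in $S^4$ with infinite
cyclic group is topologically unknotted if its genus is at least three \cite{CoPo23}. So every
topologically knotted tame surface of such genus in $\R^4$ has a quadrisecant.
\end{remark}

\section{Secants of maximal order}\label{S:max}

Throughout this section $K$ is an $n$-knot with $n \geq 2$.

\subsection{Proof of Theorem~\ref{T:max}}

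Let $B$ be a $K(\pi,1)$ complex containing a circle which represents $\mu$. Since
$\pi_1(\partial E) = \Z$, we may choose a classifying map $g \colon E \to B$ which restricts on
$\partial E = K \times S^1$ to the projection onto that circle. For $j \geq 3$ we have
$H_j(B, S^1) = H_j(\pi)$, and the class of $\widehat{V}$ is the image under $g_*$ of the generator
$[V]$ of $H_{n+1}(E, \partial E)$. In particular it does not depend on $V$.

\begin{proof}[Proof of Theorem~\ref{T:max}]
We work over a field for which $g_*[V] \neq 0$. The class $\theta$ is pulled back from $B$, and
$\theta \cap [E] = \pm [V]$, so $g_*[E] \neq 0$ as well.

Let $S' = B \cup_\mu D^2$, let $U'$ be the open $2$-cell, and let $K'$ be its center. Extend $g$ to
a map $S \to S'$ by projecting the tube $K \times D^2$ onto $D^2$, and use $g(\infty)$ as the base
point of $S'$. Then $g^{-1}(U') = U$ and $g^{-1}(K') = K$. By excision and the previous paragraph,
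$$g_* \colon H_{j+1}(S, U) \to H_{j+1}(S', U')$$
is injective for $j = n$ and $j = n+1$.

By naturality, the restriction of $g_* \sigma$ to $H_j(U_{j-1})$ factors through $H_j(U'_{j-1})$,
which is zero by Proposition~\ref{P:dim}. So $\sigma$ vanishes on $H_n(U_{n-1})$ and on
$H_{n+1}(U_n)$. Theorem~\ref{T:criterion}, with $k = n-1$ and $l = n$, gives a $(2n+2)$-secant.
\end{proof}

\subsection{Fibered knots}

\begin{proposition}\label{P:fibered}
Let $K$ be fibered with fiber $V$. If $\widehat{V}$ is aspherical, or is the quotient of a sphere
by a free action of a nontrivial finite group, then $K$ is homologically essential. Its secant
number is then $2n+2$.
\end{proposition}

\begin{proof}
Let $\Gamma = \pi_1(\widehat{V})$, so that $\pi = \Gamma \rtimes \Z$. In the first case
$[\widehat{V}]$ is a basis of $H_{n+1}(\Gamma; \Q)$. In the second, the Hurewicz image of
$\pi_{n+1}(\widehat{V})$ is generated by $|\Gamma| \cdot [\widehat{V}]$, so $[\widehat{V}]$ is a
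basis of $H_{n+1}(\Gamma; \F_p)$ for any prime $p$ dividing $|\Gamma|$. The monodromy preserves
orientation, and so acts trivially on this vector space. By the Wang sequence it injects into the
homology of $\pi$. The last statement follows from Theorem~\ref{T:max} and
Proposition~\ref{P:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(\ref{sharp1})]
Zeeman showed that the $r$-twist spin of a classical knot is fibered for $r \geq 1$, with
$\widehat{V}$ the $r$-fold cyclic branched cover of the knot \cite{Zeem65}. For the $2$-twist spin of
the trefoil, or of any nontrivial two-bridge knot, this is a lens space. So
Proposition~\ref{P:fibered} settles the case $n = 2$.

Now let $n = 2r - 2$ with $r \geq 3$. Choose a prime $p \equiv 1 \bmod r$, an element $a$ of order $r$
in $\F_p^\times$, and a primitive $p$th root of unity $\zeta$. Let $N$ be the quotient of
$S^{2r-1} \subset {\mathbb C}^r$ by the diagonal matrix $T$ with entries
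$\zeta, \zeta^a, \ldots, \zeta^{a^{r-1}}$. A cyclic shift of the coordinates conjugates $T$ to $T^a$.
It thus induces an orientation-preserving diffeomorphism $\tau$ of $N$, which has a fixed point. For
$0 < i < r$ the map $\tau$ acts on $H^{2i}(N; \Z) = \Z/p$ as multiplication by $a^i \neq 1$.

It follows that the mapping torus of $\tau$ has the integral homology of $S^1 \times S^{n+1}$, and that
its fundamental group is normally generated by the circle through the fixed point. Surgery on that
circle yields a homotopy $(n+2)$-sphere, in which the belt sphere is a fibered knot with
$\widehat{V} = N$. Since $n + 2 \geq 6$, connected sum with the inverse homotopy sphere, taken away from
the knot, makes the ambient sphere standard \cite{KeMi63}. This does not change the exterior up to
homeomorphism, and Proposition~\ref{P:fibered} applies.
\end{proof}

Proposition~\ref{P:fibered} also applies to the $3$-knots of Cappell and Shaneson \cite{CaSh76}, for
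which $\widehat{V}$ is a four-dimensional torus. We do not construct examples for all odd $n$.

\section{Knots and real algebraic hypersurfaces}

A line meets a compact real algebraic hypersurface of degree $k$ in at most $k$ points. We use this
first to construct knots with few collinear points, and then to bound degrees from below.

\subsection{Spun torus knots on a quartic}

\begin{definition}
For $(x,y,z) \in \R^n \times \R \times \R$ let
$$q(x,y,z) = (|x|^2 - 1)^2 + (y^2 - 1)^2 + (z^2 - 1)^2,$$
and let $\Sigma_n \subset \R^{n+2}$ be the compact quartic hypersurface $q = 3/2$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(\ref{sharp2})]
We start in $\R^3$, where $q$ is a Morse function. Its critical points with value less than $3/2$ are
the vertices of the cube $[-1,1]^3$, which are minima, and the midpoints of the edges, whose descending
manifolds are the edges themselves. So $\Sigma_1$ bounds a regular neighborhood of the one-skeleton of
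the cube. The plane $x = 0$ meets this neighborhood in four disks, transverse to four of the edges.
The part of the neighborhood with $x \geq 0$ is therefore an unknotted solid torus, whose core is the
boundary of the face $x = 1$. Its boundary consists of the four disks and the surface
$\Sigma_1^+ = \Sigma_1 \cap \{x \geq 0\}$.

Any nontrivial torus knot $J$ can be drawn on this boundary so as to avoid the disks. Push a finger of
$J$ along $\Sigma_1^+$ until it reaches the plane $x = 0$, and remove its tip. We obtain a properly
embedded arc $\alpha \subset \Sigma_1^+$ which has the knot type of $J$ when closed up in that plane. We
arrange that $\alpha$ meets the plane orthogonally and that its union with its mirror image is smooth.
For $n \geq 2$ let
$$K = \{ (x,y,z) \in \R^n \times \R \times \R : (|x|, y, z) \in \alpha \}.$$
This smooth $n$-sphere is the spin of $J$, as introduced by Artin for $n = 2$ \cite{Arti25}. Its
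complement is obtained from the product of $S^{n-1}$ with the complement of $\alpha$ in the half-space
by collapsing the spheres over the boundary plane. So its group is that of $J$, and $K$ is nontrivial.

Since $K$ lies in $\Sigma_n$, it has no five collinear points. By Theorem~\ref{T:quad} its secant number
is four.
\end{proof}

\subsection{Lower bounds on degree}

The second part of the following corollary is an analogue of Kuperberg's bound for knotted tori
\cite{Kupe94}.

\begin{corollary}
Let $k = 4$ if $K$ is as in Theorem~\ref{T:quad}, or $k = 2n+2$ if $K$ is a homologically essential knot.
\begin{enumerate}
\item $K$ is not a connected component of the set of common real zeros of any collection of polynomials
of degree less than $k$.
\item If the real zero set of a polynomial is compact and contains the boundary of a tube around $K$,
then the polynomial has degree at least $2k$.
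\end{enumerate}
\end{corollary}

\begin{proof}
In the first case all of the polynomials would vanish identically on a $k$-secant, which would then lie
in the compact component $K$. For the second, let $U$ be the interior of a slightly larger tube. The
proofs above give, through Theorem~\ref{T:criterion}, a line $L$ such that $k$ components of $L \cap U$
meet $K$. Each of them contains two points of the boundary of the given tube. The polynomial thus has
$2k$ zeros on $L$, and by compactness it does not vanish on all of $L$.
\end{proof}

For example, a compact real algebraic hypersurface in $\R^4$ which bounds a tube around a knotted
$2$-sphere has degree at least eight, and at least twelve if the knot is the $2$-twist-spun trefoil.

\end{document}
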